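# Thin superconducting films in magnetic fields of arbitrary strength and direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alama, Bronsard and Galvão-Sousa found the Γ-limit of the three-dimensional Ginzburg–Landau energy of a film of thickness $\varepsilon\to0$, as $\kappa\to\infty$, in the applied field $(H'/\varepsilon,H_3)\log\kappa$. We find the Γ-limit for large constant fields of any direction and any strength below the order of the upper critical fields, with no relation assumed between $\varepsilon$ and $\kappa$. There are four regimes. At fields of order $\varepsilon^{-2}\log(\varepsilon\kappa)$ a new three-dimensional limit appears, and we compute its minimizer. This gives the sharp parallel field at which the two-dimensional model fails. We also determine the leading-order ground state energy for all stronger fields.

## 1. Setting and previous results

Let $\omega\subset\mathbb R^2$ be a smooth bounded domain, and let $f<g$ be smooth on $\bar\omega$. Put $a=g-f$, $m=(f+g)/2$, and
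$$\Omega_\varepsilon=\{(x',x_3):x'\in\omega,\ \varepsilon f(x')<x_3<\varepsilon g(x')\},\qquad \Omega=\Omega_1 .$$
For a constant field $h=(h',h_3)\in\mathbb R^3$ the energy is
$$I(u,A)=\int_{\Omega_\varepsilon}\Big(\frac12|\nabla_Au|^2+\frac{\kappa^2}4(1-|u|^2)^2\Big)+\frac12\int_{\mathbb R^3}|\operatorname{curl}A-h|^2 ,$$
where $\nabla_A=\nabla-iA$, $u\in H^1(\Omega_\varepsilon;\mathbb C)$ and $A\in H^1_{\rm loc}(\mathbb R^3;\mathbb R^3)$. It is standard that minimizers exist and satisfy $|u|\le1$.

Functions on $\Omega_\varepsilon$ are also viewed as functions of $(x',z)\in\Omega$, with $z=x_3/\varepsilon$. Components of vectors are not rescaled. A prime denotes the horizontal part, and planar vectors are identified with horizontal ones. We write $v^\perp=(-v_2,v_1)$ and $\operatorname{curl}'v=\partial_1v_2-\partial_2v_1$, and set
$$A_h(x)=(h_2x_3,\ h_3x_1-h_1x_3,\ 0),\qquad E(u)=I(u,A_h).$$
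The total variation $|\mu|(\Omega)$ is $+\infty$ if $\mu$ is not a finite measure, and $\infty\cdot0=0$.

**Previous results.** Alama, Bronsard and Galvão-Sousa treated $\varepsilon\to0$ with $\kappa$ fixed in [2]. In [3] they took $h=(H'/\varepsilon,H_3)\log\kappa$ and proved that, as $\varepsilon\to0$ and $\kappa\to\infty$, the functional $I/(\varepsilon\log^2\kappa)$ Γ-converges to
$$\frac12\int_\omega a\,d|\operatorname{curl}j|+\frac12\int_\omega a|j-B_*|^2+\frac{|H'|^2}{24}\int_\omega a^3,\qquad \operatorname{curl}B_*=H_3-H'\cdot\nabla m. \tag{1}$$
To my knowledge this is the best result on the joint limit. A remark closing Section 2 of [3] predicts that minimizers cease to be two-dimensional in much stronger fields. Abrikosov [1] computed the parallel lower critical field of a flat layer in the London approximation.

For a *fixed* three-dimensional sample, the mean-field Γ-limit is due to Baldo, Jerrard, Orlandi and Soner [4]. The energy in higher fields was found by Kachmar [9] and Fournais–Kachmar [6], and finer results near the first critical field are in [10]. Contreras and Lamy [5] study the mean-field limit of an already reduced two-dimensional shell model.

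## 2. Results

Consider any sequence $(\varepsilon,\kappa,h)=(\varepsilon_n,\kappa_n,h_n)$ with $\varepsilon\to0$ and $\kappa\to\infty$. Set
$$\lambda=|(\varepsilon h',h_3)|,\qquad L=\log(2+\varepsilon\kappa),\qquad W(b)=b\log\frac{\kappa}{\sqrt b},\quad W(0)=0 .$$
We always assume $\lambda\to\infty$. Except in Theorem 4, we also assume
$$|h_3|\ll\kappa^2,\qquad |h'|\ll\kappa^2+\kappa/\varepsilon. \tag{L}$$

After passing to a subsequence, one of the following four regimes holds and the limits named in it exist. In each regime we define a scale $\sigma$ and a functional $\mathcal E$ on $L^2(\Omega;\mathbb R^2)$.

**(A)** $\lambda=O(\log\kappa)$. Let $\sigma=\lambda$, $H=\lim(\varepsilon h',h_3)/\lambda$, and $\alpha=\lim(\log\kappa)/\lambda\in(0,\infty]$. Set
$$\mathcal E(v)=\frac12\int_\Omega|v|^2+\frac\alpha2|\operatorname{curl}'v+H_3|(\Omega)\quad\text{if }\partial_zv^\perp+H'=0,$$
and $\mathcal E(v)=\infty$ otherwise.

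**(B)** $\lambda\gg\log\kappa$ and $\varepsilon^2|h|\ll L$. Let $\sigma^2=\varepsilon^2|h'|^2+W(|h_3|)$, $H'=\lim\varepsilon h'/\sigma$, and $\gamma=1-|H'|^2$. Set
$$\mathcal E(v)=\frac12\int_\Omega|v|^2+\frac\gamma2|\Omega|\quad\text{if }\partial_zv^\perp+H'=0,$$
and $\mathcal E(v)=\infty$ otherwise.

**(C)** $\varepsilon^2h/L\to H\in\mathbb R^3\setminus\{0\}$. Let $\sigma=L/\varepsilon$, and set
$$\mathcal E(v)=\frac12\int_\Omega|v|^2+\frac12\big|(\partial_zv^\perp+H',\,H_3)\big|(\Omega).$$

**(D)** $\varepsilon^2|h|\gg L$. Let $\sigma^2=W(|h|)$, and set
$$\mathcal E(v)=\frac12\int_\Omega|v|^2+\frac12|\Omega| .$$

For configurations $(u_n,A_n)$, define the normalized energy, the supercurrent, its normalized horizontal part, and the vorticity by
$$\mathcal E_n=\frac{I(u_n,A_n)}{\varepsilon\sigma^2},\qquad s_n=\operatorname{Im}(\bar u_n\nabla_{A_n}u_n),\qquad v_n=\frac{s_n'}\sigma,\qquad \mu_n=\operatorname{curl}(s_n+A_n).$$

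**Theorem 1 (Γ-convergence).** In each regime the following hold.

1. If $\mathcal E_n$ is bounded, then $|u_n|\to1$ in $L^4(\Omega)$. Along a subsequence, $v_n\rightharpoonup v$ in $L^{4/3}(\Omega)$ with $v\in L^2$, and in $\mathcal D'(\Omega)$
$$\frac\varepsilon\sigma(\mu_n'-h')\to\partial_zv^\perp,\qquad \frac1\sigma(\mu_{n,3}-h_3)\to\operatorname{curl}'v. \tag{2}$$
2. If $v_n\rightharpoonup v\in L^2$ weakly in $L^{4/3}(\Omega)$, then $\liminf\mathcal E_n\ge\mathcal E(v)$.
3. If $\mathcal E(v)<\infty$, there are $(u_n,A_h)$ with $|u_n|\le1$, $v_n\to v$ in $L^p(\Omega)$ for all $p<2$, and $\mathcal E_n\to\mathcal E(v)$.

The Γ-limit of [3] is regime (A) with $\alpha<\infty$. Indeed, write $v=j-\hat A'$, where $\hat A$ is the potential of $H$ used in [3]. The constraint then says $j=j(x')$, and integration in $z$ gives (1), up to the normalization $|H|=1$. Regimes (B), (C) and (D), and the three statements below, are the new contribution.

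**Theorem 2 (minimizers).** In each regime $\mathcal E$ has a unique minimizer $v_*$, and $\mathcal E(v_*)>0$. We have $\min I\sim\varepsilon\sigma^2\mathcal E(v_*)$, and minimizers of $I$ satisfy $v_n\rightharpoonup v_*$. Put $t=z-m(x')$. Then, with vorticities understood in $\mathcal D'(\Omega)$:

* In (B), $v_*=tH'^\perp$, $\varepsilon\mu_n'=o(\sigma)$, $\mu_{n,3}=h_3-\varepsilon h'\cdot\nabla m+o(\sigma)$, and
$$\min I\sim\frac{\varepsilon^3|h'|^2}{24}\int_\omega a^3+\frac12|\Omega_\varepsilon|\,W(|h_3|).$$
* In (C) with $H_3=0$, let $r(x')=\big(a(x')/2-|H'|^{-1/2}\big)_+$. Then $v_*=\operatorname{sgn}(t)(|t|-r)_+H'^\perp$, and
$$\frac{\varepsilon^2}L\mu_n\to H\,\mathbf 1_{\{|t|<r\}},\qquad \min I\sim\frac{L^2}\varepsilon\int_\omega\Big(\frac{|H'|^2}{24}(a-2r)^3+|H'|r\Big).$$
* In (C) with $H_3\ne0$, write $H'=|H'|\nu$ with $|\nu|=1$. Let $\theta(x',\cdot)$ be the unique solution with values in $(-\pi/2,\pi/2)$ of
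$$\tfrac12\partial_t^2(\sin\theta)=|H_3|\tan\theta-|H'|,\qquad \theta=0\ \text{ at }t=\pm a/2. \tag{3}$$
Then $v_*=-\frac12\partial_t(\sin\theta)\,\nu^\perp$ and $\varepsilon^2\mu_n/L\to(|H_3|\tan\theta\,\nu,\ H_3)$.
* In (D), $v_*=0$, $\mu_n=h+o(|h|)$, and $\min I\sim\frac12|\Omega_\varepsilon|\,W(|h|)$.

So in (C), a parallel field creates horizontal vortices in a central layer, exactly where $|H'|a^2>4$. A tilted field creates curved vortex lines, which make the angle $\theta$ with the vertical.

Let $I_{2D}=\min\{E(u):u=u(x')\}$ be the ground state energy of the two-dimensional thin-film model of [2, 3].

**Corollary 3 (sharp range of the two-dimensional model).** Suppose $|h_3|\ll|h'|$. Then $\min I\sim I_{2D}$ if and only if
$$\limsup\frac{(\varepsilon\max a)^2\,|h'|}{\log(2+\varepsilon\kappa)}\le4 .$$

This proves the prediction in [3] with a sharp constant. The threshold agrees with Abrikosov's value $4d^{-2}\log(\kappa d)$ for a layer of thickness $d$. For example, if $\varepsilon=\kappa^{-1/2}$, then [3] treats $|h'|\asymp\kappa^{1/2}\log\kappa$. The threshold is then $2\kappa\log\kappa/(\max a)^2$, and Theorem 1 reaches every $|h'|\ll\kappa^2$.

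For the remaining fields, define for $d>0$ and $P\in\mathbb R^3$
$$\mathfrak e(d,P)=\lim_{R\to\infty}\ \min_u\frac1{R^2d}\int_{(0,R)^2\times(0,d)}\Big(\frac12|\nabla_{A_P}u|^2+\frac14(1-|u|^2)^2\Big). \tag{4}$$

**Theorem 4 (beyond (L)).** The limit (4) exists, and uniformly in $h\in\mathbb R^3$,
$$\frac{\min I}{\varepsilon\kappa^2}=\int_\omega a\,\mathfrak e(\varepsilon\kappa a,h/\kappa^2)\,dx'+O(\varepsilon^{1/3}+\kappa^{-1/3}). \tag{5}$$
If no subsequence satisfies (L), the integral is bounded away from zero for large $n$. Moreover, (L) holds if and only if minimizers satisfy $|u_n|\to1$ in $L^4(\Omega)$.

Thus (L) cannot be weakened in Theorem 1, and the leading order of $\min I$ is determined whenever $\lambda\to\infty$. All the results are leading-order statements. In particular, they do not exclude vorticity of lower order below the threshold.

**Methods.** The lower bound applies a theorem of [4] on small cells. Blowing up to the scale at which the field is logarithmic is an idea of Sandier and Serfaty [11, Ch. 8], also used in [9]. For the upper bound we pull back a planar vortex lattice by Clebsch potentials and adapt its cores so that they become nearly round. We then average over translations in the target, in the spirit of the projection argument of [8]. Theorem 4 uses a thermodynamic-limit argument as in [6].

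## 3. Preliminaries and compactness

We use two elementary facts. First, since $L\ge\log2$,
$$\varepsilon\log\kappa\le\varepsilon L+\varepsilon\log(1/\varepsilon)\ll L. \tag{6}$$
Second,
$$0<b\ll\kappa^2,\quad b_1/b\to c\in[0,\infty)\quad\Longrightarrow\quad W(b_1)/W(b)\to c. \tag{7}$$

**Lemma 5.** In (C) and (D), $\varepsilon\kappa\to\infty$ and $|h|\ll\kappa^2$. In all regimes, $\sigma\ll\kappa$. In (A) and (B), $\varepsilon\sigma\ll L$ and $\varepsilon|h_3|\ll\sigma$. In (B), $\sigma\gg\log\kappa$.

*Proof.* In (C) and (D), condition (L) gives $L\lesssim\varepsilon^2|h|\ll(\varepsilon\kappa)^2+\varepsilon\kappa$. Hence $\varepsilon\kappa\to\infty$, and then $|h|\ll\kappa^2$ and $\sigma\ll\kappa$. In (A) the claims follow from (6) and $|h_3|\le\sigma=O(\log\kappa)$.

Consider (B). We have $W(|h_3|)\ll\kappa^2$. We also have $\varepsilon|h'|\ll\kappa$: this follows from (L) when $\varepsilon\kappa\le1$, and from $\varepsilon^2|h'|\ll L\le2\varepsilon\kappa$ otherwise. So $\sigma\ll\kappa$.

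When $h_3\neq0$, put $T=\varepsilon^2|h_3|\ll L$ and $\Lambda=\log(\kappa/\sqrt{|h_3|})=\log(\varepsilon\kappa/\sqrt T)\to\infty$. Then
$$\varepsilon^2W(|h_3|)=T\Lambda\le TL+\sqrt T\ll L^2,$$
so $\varepsilon\sigma\ll L$. Next, $(\varepsilon h_3/\sigma)^2\le T/\Lambda$. This tends to zero along indices with $T\le1$. Along indices with $T>1$ we have $L\to\infty$ and $\Lambda\sim L$, so it tends to zero again.

Finally, $W$ is increasing on $[0,\kappa^2/e]$. Hence $\sigma=O(\log\kappa)$ along a subsequence would force $\lambda=O(\log\kappa)$ there. ∎

**Lemma 6 (the induced field is negligible).** Suppose $I(u,A)<\infty$ and $\|u\|_{L^4(\Omega)}\le C_0$. After a change of gauge, $A=A_h+B$ with
$$\|B\|_{L^2(\Omega_\varepsilon)}+\|Bu\|_{L^2(\Omega_\varepsilon)}\le C\varepsilon^{1/3}I(u,A)^{1/2}$$
and
$$E(u)+\tfrac12\|\operatorname{curl}B\|_{L^2(\mathbb R^3)}^2\le(1+C\varepsilon^{1/3})\,I(u,A). \tag{8}$$

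*Proof.* The field $\operatorname{curl}A-h\in L^2$ is divergence-free. So it equals $\operatorname{curl}B$ for some $B$ with $\|B\|_{L^6}+\|\nabla B\|_{L^2}\le C\|\operatorname{curl}B\|_{L^2}$; see [7, Lemma 3.1]. The difference $A-A_h-B$ is a gradient, which we gauge away.

The functions $1$ and $u$ have $L^3(\Omega_\varepsilon)$ norm $O(\varepsilon^{1/3})$, so Hölder's inequality gives the first estimate. Expanding the square of $\nabla_{A_h}u=\nabla_Au+iBu$ gives (8). ∎

*Proof of Theorem 1(1).* We have $\||u_n|^2-1\|_{L^2(\Omega)}\le C\sigma/\kappa\to0$, so $|u_n|\to1$ in $L^4(\Omega)$. By Hölder's inequality, $s_n/\sigma$ is bounded in $L^{4/3}(\Omega)$. For bounded $\eta$,
$$\frac{|\nabla_{A_n}u_n|^2}{2\sigma^2}\ge\frac{s_n}{\sigma}\cdot\eta-\frac12|\eta|^2|u_n|^2. \tag{9}$$
Hence every weak limit lies in $L^2$. By Lemma 6, $B_n/\sigma\to0$ in $L^2(\Omega)$. Now (2) follows from $\mu_n-h=\operatorname{curl}(s_n+B_n)$ and $\varepsilon\partial_3=\partial_z$. ∎

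## 4. The lower bound

We may assume that $\mathcal E_n$ converges to a finite limit, and we pass to subsequences freely. Replacing $A_n$ by $A_h$ changes $v_n$ by $|u_n|^2B_n'/\sigma$, which tends to zero in $L^{4/3}(\Omega)$ by Lemma 6. By (8), we may therefore assume $A_n=A_h$.

We use the following result, which is Theorem 2(i) of [4] at the energy scale $\log^2K$.

**Theorem (Baldo–Jerrard–Orlandi–Soner).** Let $Q\subset\mathbb R^3$ be a bounded Lipschitz domain and let $K=K_n\to\infty$. Suppose
$$F_K(\psi_n):=\int_Q\Big(\frac12|\nabla\psi_n|^2+\frac{K^2}4(1-|\psi_n|^2)^2\Big)\le C\log^2K,$$
and $\operatorname{Im}(\bar\psi_n\nabla\psi_n)/\log K\rightharpoonup j$ in $L^{4/3}(Q)$. Then
$$\liminf\frac{F_K(\psi_n)}{\log^2K}\ge\frac12\int_Q|j|^2+\frac12|\operatorname{curl}j|(Q).$$

### 4.1 One cell

Fix such a $Q$. Let $N,K>0$ and $P_n\in\mathbb R^3$ be sequences with
$$N/K\to0,\qquad \frac{\log(2+K)}N\to\beta\in(0,\infty],\qquad P_n\to P .$$
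For $\psi\in H^1(Q;\mathbb C)$ put
$$G_n(\psi)=\frac1{N^2}\int_Q\Big(\frac12|\nabla_{NA_{P_n}}\psi|^2+\frac{K^2}4(1-|\psi|^2)^2\Big),\qquad V_n(\psi)=\frac1N\operatorname{Im}(\bar\psi\nabla_{NA_{P_n}}\psi).$$

**Lemma 7.** (a) If $G_n(\psi_n)$ is bounded and $V_n(\psi_n)\rightharpoonup V$ in $L^{4/3}(Q)$, then
$$\liminf G_n(\psi_n)\ge\frac12\int_Q|V|^2+\frac\beta2|\operatorname{curl}V+P|(Q).$$

(b) Fix $\eta\in C(\bar Q;\mathbb R^3)$ and $X\in C_c^\infty(Q;\mathbb R^3)$ with $|X|\le\beta$. There are $\delta_n\to0$ such that, for every $\psi\in H^1(Q;\mathbb C)$,
$$G_n(\psi)\ge\int_Q\Big(V_n(\psi)\cdot\big(\eta+\tfrac12\operatorname{curl}X\big)+\tfrac12P\cdot X-\tfrac12|\eta|^2\Big)-\delta_n. \tag{10}$$

*Proof.* (a) Since $|\psi_n|^2\to1$ in $L^2$, we have $j_n:=N^{-1}\operatorname{Im}(\bar\psi_n\nabla\psi_n)\rightharpoonup j:=V+A_P$, and
$$G_n(\psi_n)=N^{-2}F_K(\psi_n)-\int_QA_P\cdot j+\frac12\int_Q|A_P|^2+o(1).$$
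So $F_K(\psi_n)=O(N^2)$, and it suffices to prove
$$\liminf N^{-2}F_K(\psi_n)\ge\frac12\int_Q|j|^2+\frac\beta2|\operatorname{curl}j|(Q).$$
We may assume that $N$ has a limit in $[0,\infty]$.

Suppose $N\to\infty$. For $0<\beta'<\beta$, we have $K':=e^{\beta'N}\le K$ for large $n$. The cited theorem, applied to $F_{K'}\le F_K$, gives the claim with $\beta'$ in place of $\beta$. Let $\beta'\uparrow\beta$.

Suppose $N$ is bounded. The term $\frac12\int|j|^2$ is obtained as in (9), so it is enough to show $\operatorname{curl}j=0$. We have
$$\operatorname{curl}j_n=2N^{-1}\nabla\operatorname{Re}\psi_n\times\nabla\operatorname{Im}\psi_n .$$
If $N\to0$, this is $O(N)$ in $L^1$. If $N\to N_0>0$, then along a subsequence $\psi_n\rightharpoonup\psi$ in $H^1$, with $|\psi|=1$ and $j=N_0^{-1}\operatorname{Im}(\bar\psi\nabla\psi)$. Since $|\psi|=1$, the gradients of $\operatorname{Re}\psi$ and $\operatorname{Im}\psi$ are parallel almost everywhere, so $\operatorname{curl}j=0$.

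(b) The potential term gives $\|\psi\|_{L^4}^4\le C(1+G_n(\psi))$. Hence $\|V_n(\psi)\|_{L^{4/3}}\le C(1+G_n(\psi)^{3/4})$.

Suppose that along a subsequence, for some $\psi_n$, the integral in (10) exceeds $G_n(\psi_n)$ by a fixed positive amount. The last estimate shows that $G_n(\psi_n)$ is bounded, so we may assume $V_n(\psi_n)\rightharpoonup V$. The integral then converges to a number that is at most $\frac12\int|V|^2+\frac\beta2|\operatorname{curl}V+P|(Q)$. This contradicts (a). ∎

### 4.2 Summing over cells

Given lengths $\ell_3\le\ell$ and a point $x_0$, substitute
$$x=x_0+(\ell y',\ell_3y_3),\qquad \psi(y)=u_n(x)e^{-iA_h(x_0)\cdot x},$$
and set
$$N=\ell\sigma,\qquad K=\ell\kappa,\qquad P_n=(\ell_3h',\ell h_3)/\sigma. \tag{11}$$
Then $A_h(x)-A_h(x_0)=\sigma A_{P_n}(y)$. Since $\ell_3\le\ell$, the energy density of $u_n$ divided by $\sigma^2$ is at least the density of $G_n(\psi)$. Moreover,
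$$V_n(\psi)=V_n:=\Big(v_n,\ \frac{\ell_3}{\ell}\frac{s_{n,3}}\sigma\Big).$$
This field does not depend on $x_0$ and is bounded in $L^{4/3}(\Omega)$. Also $N/K=\sigma/\kappa\to0$.

**Proposition 8.** Let $\ell\to0$ and $\ell_3=\min(\ell,\varepsilon)$. Assume either $\ell\ge\varepsilon$, and put $\vartheta=1$, or $\ell\ll\varepsilon$, and put $\vartheta=0$. If $\log(2+K)/N\to\beta\in(0,\infty]$ and $P_n\to P$ in (11), then
$$\liminf\mathcal E_n\ge\frac12\int_\Omega|v|^2+\frac\beta2\big|P+\vartheta(\partial_zv^\perp,0)\big|(\Omega).$$

*Proof.* Let $U=S\times J\subset\Omega$, with $S$ a square and $J$ an interval. Let $\mathcal E_n(U)$ be the part of the normalized energy carried by $U$. We claim that
$$\liminf\mathcal E_n(U)\ge\int_U\Big(v\cdot\eta-\tfrac12|\eta|^2+\tfrac12P\cdot\xi+\tfrac\vartheta2\,v\cdot\partial_z\xi'^\perp\Big). \tag{12}$$
Here $\eta$ is horizontal and $|\xi|\le\beta$. If $\vartheta=1$, they are functions of $z$ in $C_c^\infty(J)$. If $\vartheta=0$, they are constant.

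Let $\vartheta=1$. Take $Q=(0,1)^2\times J$ and $X(y)=\chi(y')\xi(y_3)$, where $\chi\in C_c^\infty((0,1)^2;[0,1])$ is extended periodically. For $\tau\in(0,1)^2$, multiply (10) by $\ell^2$ and sum over the squares of the grid $\ell(\mathbb Z^2+\tau)$ that lie in $S$. The errors total at most $|S|\delta_n$, and the uncovered part of $U$ has measure $O(\ell)$. Since $V_n$ is bounded in $L^{4/3}$, we obtain, uniformly in $\tau$,
$$\mathcal E_n(U)\ge\int_U\Big(V_n\cdot\big(\eta+\tfrac12\operatorname{curl}_yX\big)+\tfrac12P\cdot X-\tfrac12|\eta|^2\Big)-o(1),$$
where $X$ and $\operatorname{curl}_yX$ are evaluated at $(x'/\ell-\tau,z)$.

Averaging in $\tau$ replaces $X$ by $c\,\xi$ and $\operatorname{curl}_yX$ by $c\,(\partial_z\xi'^\perp,0)$, where $c=\int\chi$. Letting $n\to\infty$ and then $c\uparrow1$ gives (12).

For $\vartheta=0$, argue in the same way with $Q=(0,1)^3$, $X=\chi(y)\xi$, $\chi\in C_c^\infty(Q;[0,1])$, and shifts in all three directions. The cells in $\Omega$ have sides $\ell,\ell,\ell/\varepsilon$, all tending to zero, and $\operatorname{curl}_yX$ has mean zero. This proves the claim.

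Now take arbitrary $\eta\in C_c^\infty(\Omega;\mathbb R^2)$ and $\xi\in C_c^\infty(\Omega;\mathbb R^3)$ with $|\xi|\le\beta$. If $\vartheta=1$, freeze their $x'$ variable at the centres of the squares $S$ of a fine grid, and take $J=(\max_{\bar S}f,\min_{\bar S}g)$. For a fine enough grid the frozen functions are compactly supported in $J$. If $\vartheta=0$, freeze all variables on a fine grid of cubes.

Sum (12) over the boxes and refine the grid. This gives (12) with $U=\Omega$. Finally,
$$\int_\Omega v\cdot\partial_z\xi'^\perp=\langle\partial_zv^\perp,\xi'\rangle,$$
so taking the supremum over $\eta$ and $\xi$ finishes the proof. ∎

### 4.3 Proof of Theorem 1(2)

**Regime (C).** Apply Proposition 8 with $\ell=\varepsilon$. Then $\beta=1$ and $P=H$.

**Regime (D).** Let $\Lambda=\log(\kappa/\sqrt{|h|})\to\infty$ and $\ell=\Lambda/\sigma=\sqrt{\Lambda/|h|}$. Since $\Lambda\le L\ll\varepsilon^2|h|$, we have $\ell\ll\varepsilon$. Also $N=\Lambda$, $K=e^\Lambda\sqrt\Lambda$ and $|P_n|=1$. Proposition 8 applies with $\beta=1$ and $\vartheta=0$.

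**The constraint in (A) and (B).** Take $\ell=\varepsilon$. By Lemma 5, $\beta=\infty$ and $P=(H',0)$. Hence $\partial_zv^\perp+H'=0$ and $\liminf\mathcal E_n\ge\frac12\int|v|^2$. This settles (B) when $\gamma=0$.

**Regime (A).** Use (11) with $x_0=0$, $\ell=1$ and $\ell_3=\varepsilon$. Apply Lemma 7(a) with $Q=\Omega$, $\beta=\alpha$ and $P=H$. We have $V'=v$, and the third component of $\operatorname{curl}V+H$ is $\operatorname{curl}'v+H_3$. The bound follows.

**Regime (B) with $\gamma>0$.** Let $\Lambda=\log(\kappa/\sqrt{|h_3|})\to\infty$ and $\ell=\Lambda/\sigma$. Then
$$\ell|h_3|/\sigma=W(|h_3|)/\sigma^2\to\gamma .$$
Since $\varepsilon|h_3|/\sigma\to0$, it follows that $\ell\gg\varepsilon$. Since $W(|h_3|)\gg\log^2\kappa$, eventually $|h_3|\ge1$, and so $\ell\le(\log\kappa)/\sigma\to0$.

Finally, $N=\Lambda$ and $K\sim e^\Lambda\sqrt{\gamma\Lambda}$. So Proposition 8 applies with $\beta=1$ and $|P_3|=\gamma$. ∎

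## 5. Recovery sequences

Let $\mathcal E^+(v)$ be the infimum of $\limsup\mathcal E_n$ over sequences $(u_n,A_h)$ with $|u_n|\le1$ and $v_n\to v$ in $L^1(\Omega)$. By a diagonal argument, the infimum is attained when finite, and $\mathcal E^+$ is lower semicontinuous in $L^1$. For such sequences with bounded energy, $v_n$ is bounded in $L^2$ and therefore converges in every $L^p$, $p<2$. So it suffices to prove $\mathcal E^+\le\mathcal E$.

### 5.1 Pulling back a vortex lattice

A *lattice datum* is a sequence $(p,q,b)$, with $p,q$ smooth real functions on $\bar\Omega_\varepsilon$ and $0<b\ll\kappa^2$, such that:

* $W(b)/\sigma^2\to c<\infty$;
* the Gram matrix of $(\nabla p,\nabla q)$, divided by $b$, converges uniformly to a smooth matrix function $M_0(x',z)$ on $\bar\Omega$;
* $|\nabla_x[M_0(x',x_3/\varepsilon)]|\le C\sqrt b$.

Its *cost* is $\frac c2\int_\Omega\sqrt{\det M_0}$. Note that $\sqrt{\det M_0}=\lim|\nabla p\times\nabla q|/b$, and that $b=o(\sigma^2)$.

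The third condition holds in each of three cases: $M_0$ is constant; $M_0=M_0(x')$ and $b\ge1$; or $\varepsilon^2b\ge1$.

**Proposition 9.** Let $v$ be smooth on $\bar\Omega$. Suppose that, for finitely many lattice data $(p_k,q_k,b_k)$ and some smooth real $\varphi=\varphi_n$,
$$A_h+\sigma v=\nabla\varphi+\sum_kp_k\nabla q_k+o(\sigma)\quad\text{uniformly on }\Omega_\varepsilon. \tag{13}$$
Then $\mathcal E^+(v)$ is at most $\frac12\int_\Omega|v|^2$ plus the sum of the costs.

*Proof. Step 1: a planar lattice with elliptical cores.* Let $\mathcal L=\sqrt{2\pi}\,\mathbb Z^2$, and let $D$ be its fundamental square centred at $0$. It has area $2\pi$ and contains the unit disc. Let $G$ be a periodic solution of
$$\Delta G=2\pi\sum_{l\in\mathcal L}\delta_l-1 .$$
The field $\nabla^\perp G+\zeta_1e_2$ has curl $2\pi\sum_l\delta_l$. Hence there is a smooth $\Psi:\mathbb R^2\setminus\mathcal L\to S^1$ with
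$$\nabla\Psi=i\Psi\,(\nabla^\perp G+\zeta_1e_2).$$

For a positive definite symmetric matrix $M$, let $\theta_M(\zeta)=\arg(M^{-1/2}\zeta)$. Since $\zeta\cdot M^{-1/2}\zeta>0$, the difference $\theta_M-\arg\zeta$ has a determination in $(-\pi/2,\pi/2)$. It is smooth in $(M,\zeta)$ for $\zeta\neq0$ and homogeneous of degree zero in $\zeta$.

Multiply this difference by a cutoff that is supported in the unit disc and equals $1$ near $0$. Extend the product periodically, and call it $\Theta(M,\zeta)$. Locally uniformly in $M$,
$$|\partial_M\Theta|\le C,\qquad Y:=\nabla^\perp G+\nabla_\zeta\Theta=\nabla\theta_M+O(1)\quad\text{on }D .$$
We have $\nabla\theta_M=\zeta^\perp/(\sqrt{\det M}\;\zeta\cdot M^{-1}\zeta)$ and $\zeta^\perp\cdot M\zeta^\perp=(\det M)\,\zeta\cdot M^{-1}\zeta$. These identities and the formula for the area of an ellipse give
$$\nabla\theta_M\cdot M\nabla\theta_M=\frac1{\zeta\cdot M^{-1}\zeta},\qquad \int_{S^1}\frac{d\mathcal H^1(\zeta)}{\zeta\cdot M^{-1}\zeta}=2\pi\sqrt{\det M}. \tag{14}$$

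*Step 2: one datum.* Fix $\delta>0$; constants may depend on it. Put $M=M_0+\delta\,\mathrm{Id}$ and $\Phi=(p,q)$. For large $n$ we have $D\Phi\,D\Phi^T\le bM$. Let
$$r_0=\sqrt b/\kappa,\qquad \rho(\zeta)=\min\big(1,\operatorname{dist}(\zeta,\mathcal L)/r_0\big).$$
For $\tau\in D$ define
$$u_\tau(x)=\rho(\zeta)\,\Psi(\zeta)\,e^{i\Theta(M(x),\zeta)}\,e^{-i\tau_1q(x)},\qquad \zeta=\Phi(x)+\tau .$$
This function is Lipschitz, because $\rho$ vanishes linearly on $\mathcal L$. Where $\zeta\notin\mathcal L$, the gradient of its phase is
$$p\nabla q+D\Phi^TY+\partial_M\Theta\cdot\nabla M .$$
Let $R=|(\nabla-ip\nabla q)u_\tau|$, and reduce $\zeta$ modulo $\mathcal L$ to a point of $D$. By (14),
$$R\le\sqrt b\,\big((\zeta\cdot M^{-1}\zeta)^{-1/2}+C\big)\ \text{ if }|\zeta|>r_0,\qquad R\le C\sqrt b/r_0\ \text{ if }0<|\zeta|<r_0 .$$

Now choose $\tau$ uniformly at random in $D$. For each fixed $x$, the reduced point $\zeta$ is uniformly distributed in $D$. Integrating in polar coordinates and using (14), we get at every $x$
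$$\mathbb ER\le C\sqrt b,\qquad \mathbb ER^2\le\sqrt{\det M}\;W(b)+Cb,\qquad \kappa^2\,\mathbb P(|u_\tau|\ne1)\le b. \tag{15}$$

*Step 3: the product.* Construct $u_k$ and $R_k$ for each datum, with independent shifts. Set $u=e^{i\varphi}\prod_ku_k$. By (13),
$$|\nabla_{A_h}u-i\sigma vu|\le o(\sigma)+\sum_kR_k .$$
By (15), $\mathbb ER_k=o(\sigma)$, and the expected potential energy density is $o(\sigma^2)$. By independence, $\mathbb E(R_kR_l)=o(\sigma^2)$ for $k\ne l$. Fubini's theorem now gives
$$\mathbb E\,\mathcal E_n\le\frac12\int_\Omega|v|^2+\sum_k\frac{c_k}2\int_\Omega\sqrt{\det(M_{0,k}+\delta\,\mathrm{Id})}+o(1),$$
and $\mathbb E\|v_n-v\|_{L^1}\le d_n$ for some positive $d_n\to0$.

Choose shifts for which $\mathcal E_n+d_n^{-1/2}\|v_n-v\|_{L^1}$ is at most its mean. For these shifts, $v_n\to v$ in $L^1$ and the same energy bound holds. Let $\delta\to0$. ∎

Two kinds of data will be used repeatedly.

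*Straight data.* A linear potential with constant curl $k\neq0$ equals $p\nabla q$ up to a gradient. Here $p,q$ are linear, their gradients are orthogonal and of length $\sqrt{|k|}$, and $\nabla p\times\nabla q=k$. With $b=|k|$ we have $M_0=\mathrm{Id}$, so the cost is $\frac12|\Omega|\lim W(|k|)/\sigma^2$. If $k=0$, the factor is omitted.

*Planar data.* For $j\in C^\infty(\mathbb R^2;\mathbb R^2)$, let $\varphi_0=\int_0^{x_1}j_1\,dx_1$ and $p_0=j_2-\partial_2\varphi_0$. Then $j=\nabla\varphi_0+p_0\nabla x_2$ and $\partial_1p_0=\operatorname{curl}j$. So $\sigma j$ equals $p\nabla q$ up to a gradient, with $(p,q)=\sqrt\sigma\,(p_0,x_2)$. With $b=\sigma$, the cost is
$$\frac12\Big(\lim\frac{W(\sigma)}{\sigma^2}\Big)\int_\omega a|\operatorname{curl}j| .$$

### 5.2 Proof of Theorem 1(3)

In (A), (B) and (C) we have $\varepsilon h'/\sigma\to H'$. Putting $w=v-zH'^\perp$, we get
$$A_h+\sigma v=h_3x_1e_2+\sigma w+o(\sigma),\qquad \partial_zw^\perp=\partial_zv^\perp+H'. \tag{16}$$
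In (A) and (B), the constraint says that $w=w(x')$.

**Regime (A).** Let $j=w+H_3x_1e_2$. Then $A_h+\sigma v=\sigma j+o(\sigma)$, and
$$|\operatorname{curl}'v+H_3|(\Omega)=\int_\omega a\,d|\operatorname{curl}j| .$$
Pull back the 1-form $j$ by diffeomorphisms that map $\bar\omega$ into $\omega$ and tend to the identity in $C^1$, and then mollify. This gives smooth $j_k\to j$ in $L^2(\omega)$ with
$$\limsup\int_\omega a|\operatorname{curl}j_k|\le\int_\omega a\,d|\operatorname{curl}j| .$$
The $j_k$ are curl-free in $\omega$ if $j$ is. We may thus assume that $j$ is smooth.

If $\alpha<\infty$, use the planar datum for $j$, noting that $W(\sigma)/\sigma^2\to\alpha$.

If $\alpha=\infty$, then $\operatorname{curl}j=0$. Write $j=\nabla\varphi_0+\sum_lc_l\nabla\arg(x'-y_l)$, with one point $y_l$ in each hole of $\omega$. The unimodular function
$$u_n=\exp i\Big(\sigma\varphi_0+\sum_l\lfloor\sigma c_l\rfloor\arg(x'-y_l)\Big)$$
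satisfies $\nabla_{A_h}u_n=i\sigma(v+o(1))u_n$ uniformly, which gives the claim.

**Regime (B).** By density, assume that $w(x')$ is smooth. In (16), use the straight datum for $h_3e_3$, which costs $\frac\gamma2|\Omega|$, and the planar datum for $w$. The latter costs zero because $\sigma\gg\log\kappa$.

In both (A) and (B), the functions constructed are independent of $x_3$.

**Regime (C).** We first reduce to smooth $w$. For $s<1$ and $\chi\in C_c^\infty(\omega;[0,1])$, the field
$$\tilde w=\chi(x')\,w\big(x',m+s(z-m)\big)$$
is defined on a neighbourhood of $\bar\Omega$, after extension by zero in $x'$. A change of variables gives
$$|(\partial_z\tilde w^\perp,H_3)|(\bar\Omega)\le s^{-1}|(\partial_zw^\perp,H_3)|(\Omega).$$
Mollify, and then let $s\uparrow1$ and $\chi\uparrow1$. This approximates $v$ in $L^2$ by smooth $v_k$ with $\limsup\mathcal E(v_k)\le\mathcal E(v)$. So we assume $w\in C^\infty(\mathbb R^3;\mathbb R^2)$.

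Let $b=\sigma/\varepsilon=L/\varepsilon^2$. Then $\varepsilon^2b\to\infty$ and
$$W(b)/\sigma^2=L^{-1}\log(\varepsilon\kappa/\sqrt L)\to1 .$$
Fix a real number $F\notin\{0,H_3\}$, and define
$$p=\sqrt b\,(Fx_1+\varepsilon w_2),\qquad q=\sqrt b\,(x_2-\varepsilon w_1/F).$$
Let $Z=\int_0^zw_2\,\partial_zw_1\,dz$. Then $\varepsilon^2w_2\nabla w_1=\nabla(\varepsilon^2Z)+O(\varepsilon^2)$, and expanding the product gives
$$p\nabla q=bFx_1e_2+\sigma w-b\,\nabla\big(\varepsilon x_1w_1+\varepsilon^2Z/F\big)+O(\varepsilon\sigma).$$
Moreover, uniformly,
$$\frac{\nabla p}{\sqrt b}\to(F,0,\partial_zw_2),\qquad \frac{\nabla q}{\sqrt b}\to(0,1,-\partial_zw_1/F).$$
The cross product of these limits is $(\partial_zw^\perp,F)$. So $(p,q,b)$ is a lattice datum of cost $\frac12\int_\Omega|(\partial_zw^\perp,F)|$.

The remaining potential in (16) is $(h_3-bF)x_1e_2$. By (7), its straight datum costs $\frac12|H_3-F||\Omega|$. Apply Proposition 9 and let $F\to H_3$.

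**Regime (D).** By density, assume that $v$ is smooth. The straight datum for $h$ costs $\frac12|\Omega|$. With $b=\sigma/\varepsilon$, write
$$\sigma v=\sum_{k=1}^2p_k\nabla q_k,\qquad (p_k,q_k)=\sqrt b\,(\varepsilon\,v\cdot e_k,\ x_k).$$
With $\Lambda$ as in Section 4.3, we have $\varepsilon^2b=\sqrt{\varepsilon^2|h|\Lambda}\to\infty$ and $b/|h|=\sqrt{\Lambda/(\varepsilon^2|h|)}\to0$. By (7), these two data cost zero. This completes the proof of Theorem 1. ∎

## 6. Minimizers

*Proof of Theorem 2.* The functional $\mathcal E$ is proper, coercive, lower semicontinuous and strictly convex on $L^2$. It therefore has a unique minimizer. The minimum is positive because $\mathcal E(v)\ge\frac12\|v\|_2^2$ and $\mathcal E(0)>0$. Convergence of minima and minimizers follows from Theorem 1. Once $v_*$ is identified, the vorticity limits follow from (2), using $\sigma/\varepsilon\ll|h|$ in (D).

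In (D), clearly $v_*=0$. In (B), admissible fields have the form $tH'^\perp+w_0(x')$. The two terms are orthogonal in $L^2(\Omega)$, so $v_*=tH'^\perp$.

In (C), every $\xi\in C_c^\infty(\Omega;\mathbb R^3)$ with $|\xi|\le1$ satisfies
$$\mathcal E(v)\ge\frac12\int_\Omega\big(|v|^2+v\cdot\partial_z\xi'^\perp+H\cdot\xi\big). \tag{17}$$
This extends to continuous $\xi$ with $|\xi|\le1$, with $\partial_z\xi'$ bounded, and with $\xi'=0$ at $t=\pm a/2$. To see this, cut off near $\partial\Omega$ and mollify. The $z$-derivative of the horizontal part stays bounded, because $|\xi'|\le C(a/2-|t|)$.

The right side of (17) is minimized by $v=-\frac12\partial_z\xi'^\perp$. For this $v$, equality holds in (17) if $\mu_*:=(\partial_zv^\perp+H',H_3)$ is bounded and $\xi\cdot\mu_*=|\mu_*|$. In that case $v=v_*$. It remains to exhibit such a $\xi$.

Suppose $H_3=0$. Take
$$\xi=\big((a/2-r)^2-(|t|-r)_+^2\big)\,H .$$
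Then $|\xi|\le1$, and $\xi=0$ at $t=\pm a/2$. The associated $v$ is the stated one, and $\mu_*=H\mathbf 1_{\{|t|<r\}}$. On $\{|t|<r\}$ we have $\xi=H/|H|$, as required. Integration in $t$ gives the energy.

Suppose $H_3\ne0$. In terms of $\phi=\sin\theta$, equation (3) reads
$$\tfrac12\partial_t^2\phi=\frac{|H_3|\phi}{\sqrt{1-\phi^2}}-|H'|,\qquad\phi(\pm a/2)=0 .$$
The constants $0$ and $|H'|/|H|<1$ are a subsolution and a supersolution, so a solution exists between them. The right side is increasing in $\phi$, so the solution is unique. By uniqueness and compactness it depends continuously on $a$. Take
$$\xi=(\sin\theta\,\nu,\ \operatorname{sgn}(H_3)\cos\theta).$$
By (3), $\mu_*=(|H_3|\tan\theta\,\nu,H_3)$. This is a positive multiple of the unit vector $\xi$, as required. ∎

*Proof of Corollary 3.* It suffices to consider subsequences lying in one regime. Always $\min I\le I_{2D}$.

In (A) and (B) we have $\varepsilon^2|h'|/L\to0$. The recovery sequences are independent of $x_3$, so $I_{2D}\sim\min I$.

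For the other regimes, let $u=u(x')$. Expanding about $x_3=\varepsilon m$ shows that the vertical mean of $\frac12|\nabla_{A_h}u|^2$ is at least $c_0|u|^2$, where $c_0=(\varepsilon a|h'|)^2/24$. For $0\le c\le c_0$,
$$c_0|u|^2+\frac{\kappa^2}4(1-|u|^2)^2\ge c-\frac{c^2}{\kappa^2}. \tag{18}$$

In (D), $c_0\gg\sigma^2$. Take $c$ to be an arbitrarily large fixed multiple of $\sigma^2$. Since $\sigma\ll\kappa$, we get $I_{2D}/\min I\to\infty$.

In (C), the hypothesis gives $H_3=0$. Taking $c=c_0$ in (18) yields
$$\liminf\frac{I_{2D}}{\varepsilon\sigma^2}\ge\frac{|H'|^2}{24}\int_\omega a^3=\mathcal E(tH'^\perp).$$
For the reverse bound, apply Proposition 9 to $v=tH'^\perp$, using the straight datum for $h_3e_3$ and the planar datum for $w=-mH'^\perp$. Both cost zero, by (7) and (6), and the resulting functions are independent of $x_3$.

Therefore $I_{2D}\sim\min I$ exactly when $v_*=tH'^\perp$. By Theorem 2, this means $r\equiv0$, that is, $|H'|(\max a)^2\le4$. ∎

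## 7. Proof of Theorem 4

**Existence of the limit.** For a rectangle $S\subset\mathbb R^2$, let $\mathfrak e(S)$ be the minimal mean of the integrand in (4) over $S\times(0,d)$. Write $\mathfrak e_R$ when $S=(0,R)^2$, and $\mathfrak e_R^0$ when in addition $u=0$ on the lateral faces. By gauge invariance, translating the box does not change these numbers. Testing with $u=0$ shows that they are at most $1/4$.

A minimizer for $\mathfrak e_R$ satisfies $|u|\le1$. Cut it off in a lateral layer of width one and use the Cauchy–Schwarz inequality. This gives
$$\mathfrak e_R^0\le\mathfrak e_R+CR^{-1/2}\qquad(R\ge4),$$
uniformly in $d$ and $P$.

Now tile large dilates $\rho S$ of any rectangle by squares of side $R$. Restriction to the squares gives a lower bound. Gluing the minimizers for $\mathfrak e_R^0$, with $u=0$ on the remainder, gives an upper bound. Hence
$$\mathfrak e_R\le\liminf_{\rho\to\infty}\mathfrak e(\rho S)\le\limsup_{\rho\to\infty}\mathfrak e(\rho S)\le\mathfrak e_R^0 .$$
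So the limit (4) exists, is the same for rectangles of every shape and orientation, and lies between $\mathfrak e_R$ and $\mathfrak e_R^0$.

**Dependence on the thickness.** Rotate the horizontal axes so that $P_1=0$. The map $\operatorname{diag}(s^{-1},s,s)$ then preserves the 2-form $dA_P$ and multiplies the thickness by $s$. Pulling back by this map or by its inverse multiplies mean energies by at most $\max(s^2,s^{-2})$. Thus, uniformly in $d$ and $P$,
$$|\mathfrak e(sd,P)-\mathfrak e(d,P)|\le C|s-1|\qquad(\tfrac12\le s\le2). \tag{19}$$

**Proof of (5).** Tile $\omega$ by squares of side $R/\kappa$, leaving uncovered an area $O(R/\kappa)$. Over each square, the film contains a box of height $\varepsilon a^-$ and is contained in a box of height $\varepsilon a^+$, where $a^\pm=a+O(R/\kappa)$. Dilation by $\kappa$ turns these into the boxes above, with $d=\varepsilon\kappa a^\pm$ and $P=h/\kappa^2$.

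For a lower bound, restrict $u$ to the inner boxes. For an upper bound, restrict to the film the minimizers on the outer boxes that vanish on the lateral faces, and set $u=0$ elsewhere. With (19), we obtain
$$\frac{\min E}{\varepsilon\kappa^2}=\int_\omega a\,\mathfrak e(\varepsilon\kappa a,h/\kappa^2)\,dx'+O(R^{-1/2}+R/\kappa).$$
Take $R=\kappa^{2/3}$. By (8), $\min I\le\min E\le(1+C\varepsilon^{1/3})\min I$, which proves (5).

**Positivity.** Suppose that no subsequence satisfies (L), and put $P=h/\kappa^2$ and $d=\varepsilon\kappa a(x')$. There is $c>0$ such that, for all large $n$ and all $x'$, either $|P_3|\ge c$, or $|P_k|\min(1,d)\ge2c$ for some $k\in\{1,2\}$.

Slice the slab orthogonally to that component of $P$. Each slice can be tiled by rectangles with sides at most $1$ and flux of modulus exactly $c$. In the second case, take the vertical side to be $d/\lceil d\rceil$.

Stretching such a rectangle to the unit square does not increase its mean energy. On the unit square with field $c$, the minimal energy is positive: zero energy would give $|u|=1$ and $\nabla u=iAu$, and hence $\operatorname{curl}A=0$. So $\mathfrak e(d,P)$ is bounded below by a positive constant.

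**Optimality of (L).** If (L) holds, Theorems 1 and 2 give $|u_n|\to1$ for minimizers. Conversely, for a minimizer, the variation $u\mapsto su$ at $s=1$ gives
$$I(u,A)=\frac{\kappa^2}4\int_{\Omega_\varepsilon}(1-|u|^4)+\frac12\int_{\mathbb R^3}|\operatorname{curl}A-h|^2 .$$
By (8) and $E(u)\ge I(u,A)$, the last term is at most $C\varepsilon^{1/3}I(u,A)$. If (L) fails, then along a subsequence $\min I\ge c'\varepsilon\kappa^2$ for some $c'>0$. Along it, $\int_\Omega(1-|u_n|^4)$ stays away from zero. ∎
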